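\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{Not}[defi]{Notation}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{Prop}[defi]{Proposition}
\newtheorem{Lem}[defi]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CVr}{CV_n^{red}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Isometries of Outer Space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short argument which computes the isometry groups of Outer Space $CV_n$ and of reduced Outer Space $\CVr$, in every rank $n\geq 2$ and for the symmetric as well as both asymmetric Lipschitz metrics. The result is due to Francaviglia and Martino for $CV_n$ and to Steinhart for $\CVr$.

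The main simplification is an explicit formula for the distance from a rose to a neighbouring simplex of roses. It shows at once that an isometry which preserves every simplex fixes every rose.
\end{abstract}

\tableofcontents

\section*{Introduction}
Culler and Vogtmann's Outer Space $CV_n$ \cite{CV86} parametrizes marked metric graphs with fundamental group $F_n$. The graphs without separating edges form the subspace $\CVr$. The group $\Out(F_n)$ acts on both spaces and preserves the Lipschitz metrics of \cite{FM11}. There are no other isometries:

\begin{mainthm}
For the symmetric and for either asymmetric Lipschitz metric, the action of $\Out(F_n)$ induces isomorphisms
\[\Isom(\CVr)\cong\Isom(CV_n)\cong\begin{cases}
\Out(F_n)&\text{for } n\geq 3,\\
\PGL(2,\Z)&\text{for } n=2.
\end{cases}\]
\end{mainthm}

Francaviglia and Martino \cite{FM12} proved this for $CV_n$. There an isometry permutes the simplices for topological reasons, and they point out that the hard part is to get from simplices to points. To do so they compute the isometry group of a rose simplex, locate the centre of a multi-theta simplex by counting rigid geodesics, and recover the lengths of loops from Busemann functions. Algom-Kfir \cite{AK20} gave a second proof, for the asymmetric metric on $CV_n$. It uses the metric completion of Outer Space and the rigidity of the free splitting complex \cite{AS11}. In $\CVr$ the topology alone does not detect the simplices. Steinhart \cite[Section 4]{S19} detected them by the dimensions of envelopes of geodesics, and obtained the theorem by continuing with the proof in \cite{FM12}.

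The proof below covers both spaces and uses no result of these four papers. About the metric we only quote that it induces the usual topology and can be computed on candidate loops. The step from simplices to points rests on the following observation. If a rose $A$ has petals $x,y,\dots$ and $\sigma$ is the simplex of roses with petals $xy,y,\dots$, then
\[ d(A,\sigma)=\log\Big(1+2\,\frac{l_A(y)}{l_A(x)}\Big).\]
So the distances to simplices determine a rose. This makes the isometry groups of single simplices and the study of rigid geodesics unnecessary. We also need no theory of envelopes or general position, and we do not treat the results of \cite{S19} on these topics.

Several ideas are borrowed. Lemma \ref{walls} combines the topological argument of \cite{FM12} with the key observation of \cite[Lemma 4.1]{S19}, that maximal stretching of $xy$ can force equal stretching of $x$ and $y$. Our shadows are a symmetric variant of Steinhart's out-envelopes. Distances to simplices serve as invariants in \cite{AK20} too, and the use of degenerating roses in Lemma \ref{coordinates} comes from \cite{FM12}. For $n\geq3$, Proposition \ref{combinatorial} is a form of the theorem of Bridson and Vogtmann \cite{BV01}. We prove it directly, by recognizing one graph from its circles as in Whitney's theorem \cite{W33} and then moving through adjacent simplices. A similar strategy is used for sphere complexes in \cite{BL,HKRSU}.

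\subsection*{Roadmap}
\textbf{Section 1} recalls the metric and the simplicial structure.

\textbf{Section 2} shows that isometries permute the simplices.

\textbf{Section 3} shows that on $\CVr$ this permutation comes from $\Out(F_n)$.

\textbf{Section 4} passes from simplices to points and proves the theorem. A calculation in rank two is carried out in the \textbf{Appendix}.

\section{Preliminaries}
Let $n\geq 2$. A point of $CV_n$ is a finite metric graph with all valencies at least three, together with a marking, that is a homotopy equivalence from the standard rose with fundamental group $F_n$. Two of these are identified if a homothety between them respects the markings up to homotopy. A graph without separating edges is called \emph{reduced}. By a \emph{circle} we mean an embedded circle. For $1\neq\gamma\in F_n$ let $l_A(\gamma)$ be the length of the immersed closed path representing $\gamma$ in $A$.

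\begin{defi}
For marked metric graphs $A,B$ put
\[\Lambda(A,B):=\sup_{\gamma\neq1}\frac{l_B(\gamma)}{l_A(\gamma)}.\]
An element attaining the supremum is a \emph{witness} from $A$ to $B$. The asymmetric Lipschitz metrics are $d_R(A,B):=\log\Lambda(A,B)$ and $d_L(A,B):=d_R(B,A)$, computed on representatives of volume one. The symmetric metric is $d:=d_R+d_L$. For arbitrary representatives we have
\begin{equation}\label{osc}
d(A,B)=\log\big(\Lambda(A,B)\Lambda(B,A)\big)=\log\frac{\sup\, l_B/l_A}{\inf\, l_B/l_A}.
\end{equation}
The space $\CVr$ carries the restricted metrics. An \emph{isometry} is a bijection preserving the metric, which is $d$ unless stated otherwise.
\end{defi}

A \emph{candidate} of $A$ is a closed path which runs once around an embedded circle, figure of eight or barbell, crossing the handle of a barbell twice. There are finitely many, and they do not depend on the edge lengths.

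\begin{theorem}[{\cite[Sections 3 and 4]{FM11}}]\label{candidates}
The function $d$ is a metric which induces the usual topology of $CV_n$. For all $A,B$ some candidate of $A$ is a witness from $A$ to $B$.
\end{theorem}

We use the standard simplicial structure, see \cite{CV86,V02}. Varying the edge lengths of a marked graph gives an open simplex. Its faces correspond bijectively to the forests in the graph, by collapsing. In this way $CV_n$ and $\CVr$ are connected, locally finite simplicial complexes with some faces missing. A \emph{closed} simplex is the closure of a simplex in $CV_n$.

\begin{Not}
The simplices of trivalent graphs are called \emph{chambers} and have dimension $3n-4$. Their faces of codimension one are called \emph{walls}. A \emph{gallery} is a sequence of chambers in which consecutive ones share a wall.

Let $v$ be a vertex of valency at least four in a graph $\Gamma$. To \emph{pull off} a pair of half-edges at $v$ means to attach them to a new vertex, which is joined to $v$ by a new edge.
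\end{Not}

Suppose $\Gamma$ is reduced. Then each component of $\Gamma\setminus\{v\}$ receives at least two half-edges from $v$. After pulling off a pair only the new edge can separate. It does so exactly if the pair consists of all half-edges leading into one component. We call such pairs \emph{bad} and the others \emph{good}. Distinct bad pairs are disjoint, so there is a good pair at $v$. Hence in both spaces every simplex is a face of a chamber.

The graph $\Gamma$ of a wall has one vertex $v$ of valency four and is otherwise trivalent. The wall bounds three chambers of $CV_n$, one for each splitting of the half-edges at $v$ into two pairs. If $\Gamma$ is reduced, there are two cases:
\begin{enumerate}[(a)]
\item $\Gamma\setminus\{v\}$ is connected, and all three chambers are reduced.
\item $\Gamma\setminus\{v\}$ has two components, each receiving two half-edges, and exactly two of the chambers are reduced.
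\end{enumerate}

The next fact is known (compare \cite{V90}), but it has a quick direct proof.

\begin{Lem}\label{gallery}
Any two chambers of $\CVr$ are joined by a gallery in $\CVr$.
\end{Lem}

\begin{proof}
Being joined by such a gallery is an equivalence relation. As $\CVr$ is connected, it suffices to show that the reduced chambers with a given face $\sigma$ are equivalent. We use induction on the codimension of $\sigma$. Codimensions zero and one are clear.

For a good pair $P$ let $\sigma_P$ be the simplex obtained by pulling off $P$. Every reduced chamber at $\sigma$ has some $\sigma_P$ as a face: in the forest whose collapse gives $\sigma$, collapse everything except one edge ending in a leaf. By induction the reduced chambers at $\sigma_P$ lie in one class $[P]$. We show that $[P]$ does not depend on $P$.

If $P$ and $Q$ are disjoint good pairs, then $[P]=[Q]$. Indeed, either they are complementary at a vertex of valency four and $\sigma_P=\sigma_Q$, or pulling off both gives a reduced simplex with faces $\sigma_P$ and $\sigma_Q$.

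Now let $P=\{a,b\}$ and $Q=\{a,c\}$ be good pairs at $v$. If another vertex has valency at least four, a good pair there is disjoint from both. Otherwise, as the codimension is at least two, there are two further half-edges $e,f$ at $v$. If $\{e,f\}$ is good, we are done. If it is bad, then $\{a,b\},\{c,e\},\{b,f\},\{a,c\}$ are all good, and consecutive ones are disjoint.
\end{proof}

\section{Shadows in Outer Space}
From now on $Y$ denotes either $CV_n$ or $\CVr$. We recognize the chambers of $Y$ by asking how much room there is behind a point.

\begin{defi}
For $A,C\in Y$ the \emph{shadow} of $C$ seen from $A$ is
\[\Sh(A,C):=\{B\in Y \mid d(A,B)=d(A,C)+d(C,B)\}.\]
We call $C$ \emph{regular} if it has an open neighbourhood $U\cong\R^{3n-4}$ in $Y$ such that for every $A\in U$ the set $\Sh(A,C)$ has interior points arbitrarily close to $C$.
\end{defi}

Isometries of $Y$ clearly preserve the set of regular points.

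\begin{Lem}\label{chambers}
Every point $C$ of a chamber $\Delta$ is regular.
\end{Lem}

\begin{proof}
Take $U=\Delta$ and normalize volumes to one. For candidates $\alpha,\beta$ of $\Delta$ the function
\[B\mapsto \frac{l_B(\alpha)}{l_C(\alpha)}-\frac{l_B(\beta)}{l_C(\beta)}\]
is affine on $\Delta$ and vanishes at $C$. The non-zero functions among these define finitely many hyperplanes, which cut the affine span of $\Delta$ into open cones with apex $C$. The ordering of the candidates by $l_B/l_C$ is constant on each cone and is reversed on the opposite cone.

Given $A\in\Delta$, choose a cone whose closure contains $A$, and let $B\in\Delta$ be any point of the opposite cone. A candidate maximizing $l_B/l_C$ then also maximizes $l_C/l_A$, and hence their product $l_B/l_A$. The same holds for minima. By \eqref{osc} and Theorem \ref{candidates} we get $B\in\Sh(A,C)$.
\end{proof}

\begin{Lem}\label{walls}
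No point $C$ of a wall $W$ is regular.
\end{Lem}

\begin{proof}
Suppose $W$ bounds three chambers of $Y$. The union of $W$ and two of them is a $(3n-4)$-manifold which contains $C$ but is not a neighbourhood of $C$. By invariance of domain, $C$ has no open neighbourhood homeomorphic to $\R^{3n-4}$.

Otherwise $Y=\CVr$ and we are in case (b). Each of the two components yields a circle through $v$, and these circles $x,y$ meet only in $v$. Say $x$ leaves $v$ by the half-edge $a$ and returns by $a'$, while $y$ leaves by $b$ and returns by $b'$. We regard $x$ and $y$ as loops based at $v$. The two chambers $\Delta,\Delta'$ at $W$ arise by pulling off $\{a',b\}$ and $\{a,b\}$ respectively. In both of them $x$ and $y$ become circles containing the new edge, so they can be concatenated there. On the neighbourhood $N:=\Delta\cup W\cup\Delta'$ of $C$ we therefore have
\begin{equation}\label{sub}
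l_B(xy)\leq l_B(x)+l_B(y),\qquad\text{with equality for } B=C.
\end{equation}

In $\Delta$ the edges of $x$ and $y$ together form a circle representing $xy$. Define $A\in\Delta$ by giving these edges the lengths they have in $C$, and making every other edge longer by $\varepsilon$. In particular the new edge has length $\varepsilon$. Then $l_C(\gamma)\leq l_A(\gamma)$, with equality exactly if $\gamma$ stays in that circle. So up to conjugacy the witnesses from $A$ to $C$ are the powers of $xy$.

Let $B\in\Sh(A,C)\cap N$. Then $\Lambda(A,B)=\Lambda(A,C)\Lambda(C,B)$, so a witness from $A$ to $B$ is a witness both from $A$ to $C$ and from $C$ to $B$. Thus $xy$ is a witness from $C$ to $B$. By \eqref{sub} so are $x$ and $y$, and hence
\[l_B(x)\,l_C(y)=l_B(y)\,l_C(x).\]
In both chambers this is a non-trivial linear equation in the edge lengths of $B$. So $\Sh(A,C)$ has no interior point in $N$. Since $A\to C$ as $\varepsilon\to0$, the point $C$ is not regular.
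\end{proof}

\begin{Prop}\label{simplicial}
Every isometry $\varphi$ of $Y$ permutes the simplices and preserves $\CVr$.
\end{Prop}

\begin{proof}
Every point outside the chambers lies in a closed wall. By the two lemmas, the chambers are therefore the components of the interior of the set of regular points, and $\varphi$ permutes them. The closed walls are the maximal sets among the intersections of two distinct closed chambers, and every smaller closed simplex is an intersection of closed walls. Hence $\varphi$ permutes the closed simplices, and with them the open ones.

An edge separates if and only if it lies in every spanning tree. So a chamber is non-reduced if and only if one of its closed walls contains all its minimal faces. This property is preserved by $\varphi$, and $\CVr$ is the union of the closed reduced chambers.
\end{proof}

\section{Simplicial symmetries of $\CVr$}
Let $\varphi$ be a homeomorphism of $\CVr$ which permutes the simplices. In a reduced graph there is no loop edge at a trivalent vertex, since the third edge would separate. So the edges of the graph of a reduced chamber $\Delta$ correspond bijectively to its walls. Consequently $\varphi$ induces a bijection $\varphi_\Delta$ from the edges of this graph to those of the graph of $\varphi(\Delta)$. A set of edges is a forest if and only if the corresponding closed walls have a common point. Hence $\varphi_\Delta$ and its inverse preserve forests, and therefore circles.

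\begin{Prop}\label{combinatorial}
After composing $\varphi$ with a suitable element of $\Out(F_n)$, it preserves every simplex of $\CVr$.
\end{Prop}

\begin{proof}
Call a chamber \emph{pinned} if $\varphi$ preserves it and each of its walls, and hence all its faces. By Lemma \ref{gallery} it is enough to pin one chamber and to show that the neighbours of a pinned chamber are pinned.

\emph{One chamber.} Let $M$ be the M\"obius ladder of rank $n$. It consists of a circle with $2n-2$ vertices, the rim, and $n-1$ chords joining opposite vertices. Let $\Delta_0$ be a chamber with graph $M$, and let $M'$ be the graph of $\varphi(\Delta_0)$. We claim that $\varphi_{\Delta_0}$ is induced by an isomorphism $M\to M'$. For $n=2$ both are theta graphs and this is clear, so let $n\geq3$.

The three edges at a vertex of $M'$ meet each circle in an even number of edges, and so do their preimages in $M$. By the duality of cycles and cuts mod $2$, these preimages are the edges joining some set $S$ of vertices to its complement. We may assume $1\leq|S|\leq n-1$. The rim contains a positive even number of the three edges, hence two, so $S$ is an interval of the rim. All chords at $S$ then leave $S$. Thus $3=2+|S|$, and $S$ is a single vertex.

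As $M'$ is not a theta graph, distinct vertices of $M'$ have distinct triples of edges. Both graphs have $2n-2$ vertices, so we obtain a bijection of vertices respecting incidence. This proves the claim. Two markings of one graph differ by an element of $\Out(F_n)$. After composing with such an element, $\Delta_0$ is pinned.

\emph{Neighbours.} Let $\Delta$ be pinned and let $\Delta'\neq\Delta$ share a wall $W$ with it. Let $\Gamma$ be the graph of $W$ and $v$ its vertex of valency four. Then $\varphi(\Delta')$ is also a chamber at $W$ different from $\Delta$. For both $\Delta'$ and $\varphi(\Delta')$ the edges are those of $\Gamma$ and one new edge. Since $\varphi(W)=W$, the map $\varphi_{\Delta'}$ matches the new edges. It also fixes every non-loop edge $e$ of $\Gamma$. Indeed, $\varphi$ preserves the face of $W$ obtained by collapsing $e$, and in either chamber this face lies in just two closed walls, those of $e$ and of the new edge.

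We deduce that $\varphi(\Delta')=\Delta'$. In case (b) there is no other choice. In case (a) the graph $\Gamma$ has no loop edges. If $\Delta'$ arises by pulling off $\{a,b\}$, choose a circle in $\Gamma$ through $a$ and $b$, using that $\Gamma\setminus\{v\}$ is connected. Its edges form a circle in $\Delta'$, but an arc in the other two chambers. As $\varphi_{\Delta'}$ fixes these edges and preserves circles, $\varphi(\Delta')=\Delta'$.

If $\Gamma$ has at most one loop edge, the permutation $\varphi_{\Delta'}$ must now be the identity, and $\Delta'$ is pinned. Otherwise $\Gamma$ is a figure of eight and $n=2$. The closed chambers are then triangles with their corners removed. As $\varphi$ preserves each side of $\Delta$, it fixes the three ends of $\overline{\Delta}$, and so it preserves the orientation of $W$. Hence it cannot exchange the other two sides of $\Delta'$, and again $\Delta'$ is pinned.
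\end{proof}

\section{Isometries of Outer Space}
It remains to pass from simplices to points. We first treat the roses. For a basis $x_1,\dots,x_n$ of $F_n$ let $\sigma(x_1,\dots,x_n)$ be the simplex of roses whose petals represent the $x_i$.

\begin{Lem}\label{formula}
Let $A\in\sigma(x,y,x_3,\dots,x_n)$ and $\sigma':=\sigma(xy,y,x_3,\dots,x_n)$. Then
\[d(A,\sigma'):=\inf_{B\in\sigma'}d(A,B)=\log\Big(1+2\,\frac{l_A(y)}{l_A(x)}\Big).\]
In particular, an isometry which preserves every simplex of roses fixes every rose.
\end{Lem}

\begin{proof}
Put $p=l_A(x)$ and $q=l_A(y)$. The elements $x=(xy)y^{-1}$ and $xy^2=(xy)y$ have equal length in every $B\in\sigma'$, while their lengths in $A$ are $p$ and $p+2q$. By \eqref{osc} we get $d(A,B)\geq\log\frac{p+2q}{p}$.

Conversely, give the petal $xy$ of $B$ the length $p+q$ and the other petals their lengths in $A$. The obvious maps $B\to A$ and $A\to B$ have Lipschitz constants $1$ and $\frac{p+2q}{p}$, so the bound is attained.

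An isometry preserving both simplices thus preserves the ratio $l_A(y)/l_A(x)$. This applies to any two petals of $A$.
\end{proof}

The roses in turn locate all other points.

\begin{Lem}\label{coordinates}
Let $A,A'\in CV_n$ satisfy $d(A,R)=d(A',R)$ for all roses $R$. If $n=2$, assume also that they lie in the same simplex. Then $A=A'$.
\end{Lem}

\begin{proof}
The case $n=2$ is computed in the Appendix. Let $n\geq3$. In $\sigma(x_1,\dots,x_n)$ consider the roses $R_t$ and $R'_t$ with petal lengths $(t^2,t,1,\dots,1)$ and $(t,t^2,1,\dots,1)$, and let $t\to0$. All candidates of $R_t$ except $x_1^{\pm1}$ have length at least $t$, and likewise for $R'_t$ and $x_2^{\pm1}$. Theorem \ref{candidates} gives
\[t^2\Lambda(R_t,A)\to l_A(x_1)\qquad\text{and}\qquad t^2\Lambda(R'_t,A)\to l_A(x_2).\]
For each of the finitely many candidates of $A$, its lengths in $R_t$ and $R'_t$ have the same limit. So $\Lambda(A,R_t)$ and $\Lambda(A,R'_t)$ have the same finite limit, and it is at least $1/l_A(x_3)>0$. Therefore
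\[d(A,R_t)-d(A,R'_t)\to\log\frac{l_A(x_1)}{l_A(x_2)}.\]

The same holds for $A'$, so $l_{A'}/l_A$ is constant on every basis of $F_n$. Any two bases are connected by Nielsen moves, and each move keeps some basis element. Hence $l_{A'}/l_A$ takes one value on all primitive elements, that is on all members of bases. Every candidate is primitive: it crosses some non-separating edge exactly once, so it can replace the generator of that edge in the basis given by a spanning tree avoiding the edge. By Theorem \ref{candidates} and \eqref{osc} we get $d(A,A')=0$.
\end{proof}

\begin{theorem}\label{main}
For the symmetric and for either asymmetric Lipschitz metric, the action of $\Out(F_n)$ induces isomorphisms
\[\Isom(\CVr)\cong\Isom(CV_n)\cong\begin{cases}
\Out(F_n)&\text{for } n\geq 3,\\
\PGL(2,\Z)&\text{for } n=2.
\end{cases}\]
\end{theorem}

\begin{proof}
The group $\Out(F_n)$ preserves all three metrics, and an isometry for $d_R$ or $d_L$ is one for $d$. So it suffices to consider $d$.

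Let $\varphi$ be an isometry of $Y$. By Propositions \ref{simplicial} and \ref{combinatorial} we can compose it with an element of $\Out(F_n)$ so that it preserves every reduced simplex. If $Y=CV_2$, it then preserves the remaining simplices too, since each of them is the only barbell chamber at its wall. By Lemma \ref{formula} the map $\varphi$ fixes all roses. Lemma \ref{coordinates}, applied to $A$ and $\varphi(A)$, shows that it is the identity. Thus $\Out(F_n)\to\Isom(Y)$ is onto.

An element of the kernel fixes a M\"obius ladder with pairwise distinct edge lengths. So it is induced by an isometry of this graph which maps each edge to itself. For $n\geq3$ each vertex is the only common endpoint of its three edges, so this isometry is the identity. For $n=2$ it may also reverse all three edges, which gives $-I\in\GL(2,\Z)=\Out(F_2)$. Conversely $-I$ acts trivially on $CV_2$, because every metric graph of rank two has an isometry inducing $-I$ on homology: reverse all its non-separating edges.
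\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{coordinates} for $n=2$]
If $A$ is a rose, take $R=A$. Otherwise $A$ is a theta graph or a barbell. Let $\sigma(x,y)$ be a wall of its chamber and put $p=l_A(x)$, $q=l_A(y)$ and $r=l_A(xy)$. For a barbell we have $l_A(xy^{-1})=r>p+q$. For a theta graph we have $l_A(xy^{-1})=p+q>r$, after inverting $y$ if necessary. In both cases $p,q,r$ determine the three edge lengths linearly.

Let $R\in\sigma(x,y)$ have petal lengths $s,t$. Up to conjugacy and inversion, all candidates of $A$ and $R$ are among $x,y,xy,xy^{-1}$. The number $\frac{p+q}{s+t}$ lies between $\frac ps$ and $\frac qt$, and strictly so unless they are equal. Hence
\[d(A,R)=\log\frac{\max\{\frac ps,\frac qt,\frac r{s+t}\}}{\min\{\frac ps,\frac qt,\frac r{s+t}\}}\ \geq\ \Big|\log\frac r{p+q}\Big|,\]
with equality if and only if $s:t=p:q$. So the rose of $\sigma(x,y)$ closest to $A$ determines $p:q$. Its distance from $A$ determines $r:(p+q)$, since the sign of the logarithm is given by the chamber. These data agree for $A$ and $A'$, so $A=A'$.
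\end{proof}

\end{document}
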